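# A short proof of the global limiting absorption principle for massless Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carey, Gesztesy, Kaad, Levitina, Nichols, Potapov and Sukochev proved that the resolvent of the free massless Dirac operator on $\mathbb R^n$, $n\ge2$, weighted by $\langle x\rangle^{-1}$ on both sides, is uniformly bounded off the real axis. We give a one-page proof that uses only Plancherel's theorem, the Cauchy–Schwarz inequality and one integration by parts. It treats all dimensions and all energies at once, and its constant does not depend on the dimension. As by-products we recover the estimate for all weights $\langle x\rangle^{-s}$, $s>1/2$, and show that for $s=1$ and $n\ge3$ the best constant is $2$.

## 1. Introduction

Let $n\ge2$, and let $\alpha_1,\dots,\alpha_n$ be Hermitian $N\times N$ matrices with $\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}I$. In $L^2=L^2(\mathbb R^n;\mathbb C^N)$ consider the self-adjoint operator $H_0=\alpha\cdot(-i\nabla)$ with domain $H^1(\mathbb R^n;\mathbb C^N)$. Put
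$$R(z)=(H_0-z)^{-1},\qquad \langle x\rangle=(1+|x|^2)^{1/2},\qquad W=\langle x\rangle^{-1}.$$
Fourier transforms are unitary, inner products are linear in the second argument, and $u^*v$ is the inner product of $\mathbb C^N$.

**Theorem 1.** *For all $n\ge2$ and $z\in\mathbb C\setminus\mathbb R$,*
$$\|WR(z)W\|\le 2\pi. \tag{1}$$
*Consequently $W$ is $H_0$-smooth in the sense of Kato: for all real $\varepsilon\neq0$ and $f\in L^2$,*
$$\int_{\mathbb R}\|WR(\lambda+i\varepsilon)f\|^2\,d\lambda\le 8\pi^2\|f\|^2. \tag{2}$$

Equivalently, (1) bounds $R(z)$ from $L^2_1$ to $L^2_{-1}$, where $L^2_s$ has norm $\|\langle x\rangle^sf\|$. With unspecified constants, Theorem 1 is the main theorem of [3].

### Known results and proofs

The case $n=3$ goes back to D'Ancona and Fanelli [5] and to Saitō and Umeda [10]. In general dimension the following proofs are known.

- **Commutators.** The proof in [3] constructs a conjugate operator and proves its essential self-adjointness. It then uses Kato's inequality, two commutator computations and a differential inequality for a regularized resolvent.
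- **Resolvent kernels.** Erdoğan, Goldberg and Green [8, §§3–4] bound the boundary values of $R(z)$ uniformly from $L^2_s$ to $L^2_{-s}$, for all $s>1/2$ and $n\ge2$. They use the limiting absorption principle for $-\Delta$ and low-energy expansions of Hankel functions.
- **Frequency decomposition.** D'Ancona, Fanelli and Schiavone [7, Lemmas 1–2] prove a stronger estimate, in the mixed norms $L^1_{x_j}L^2_{\hat x_j}$, for all $n\ge2$. They reduce to $-\Delta$, take a partition of unity in frequency, and flatten the sphere piece by piece. Three further regions are treated separately, one of them by contour integration.
- **Multipliers.** For $n\ge3$, D'Ancona, Fanelli, Krejčiřík and Schiavone [6, §3] deduce a dyadic endpoint estimate from a multiplier-method estimate for the Helmholtz equation. Their constant is $1152\,n\max\{\sqrt n,(64n+324)^{1/4}\}$.

### What is new

The main contribution is the proof in Section 2. It uses no resolvent estimate for the Laplacian, no conjugate operator, no special functions and no cutoffs. It does not distinguish low from high energies, or $n=2$ from $n\ge3$.

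The starting point is classical: write the resolvent as the Cauchy integral of a spectral density in polar coordinates. Usually one continues with Hölder continuity of traces on spheres and Privalov's theorem. See [1] for this method, and [2, 4] for its use with Dirac operators. We observe instead that *on each ray in momentum space the density lies in $H^1(\mathbb R)$*, with a bound that follows from one integration by parts. This handles zero, finite and infinite energy together.

Section 3 is not needed for Theorem 1. It shows that the same argument gives the known range $s>1/2$ and the dyadic endpoint, now with constants independent of $n$. It also determines the best constant in (1) for $n\ge3$. To my knowledge these constants are new. The mixed-norm estimate of [7] is not recovered.

## 2. Proof of Theorem 1

Put $k=n-1\ge1$. For a Schwartz function $u:\mathbb R\to\mathbb C^N$ write
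$$[u]^2=\int_0^\infty\big(|u|^2+|u'|^2\big)\,r^k\,dr .$$

**Lemma 2.** *For Schwartz functions $u,v:\mathbb R\to\mathbb C^N$ and $z\in\mathbb C\setminus\mathbb R$,*
$$\left|\int_0^\infty\frac{u(r)^*v(r)}{r-z}\,r^k\,dr\right|\le2\pi\,[u]\,[v].$$

*Proof.* By complex conjugation we may assume $\operatorname{Im}z>0$. Let $\varphi=u^*v$. Set $\rho(r)=r^k\varphi(r)$ for $r\ge0$ and $\rho(r)=0$ for $r<0$. Since $\rho(0)=0$, we have $\rho\in H^1(\mathbb R)$.

From $(r-z)^{-1}=i\int_0^\infty e^{it(z-r)}dt$, Cauchy–Schwarz and Plancherel,
$$\left|\int_{\mathbb R}\frac{\rho(r)}{r-z}\,dr\right|\le\sqrt{2\pi}\int_0^\infty|\hat\rho(t)|\,dt\le\Big(2\pi\int_0^\infty\frac{dt}{1+t^2}\Big)^{1/2}\|\rho\|_{H^1}=\pi\|\rho\|_{H^1}. \tag{3}$$

For $r>0$ the product rule gives
$$|\rho'|^2=r^{2k}|\varphi'|^2-k(k-1)\,r^{2k-2}|\varphi|^2+\big(k\,r^{2k-1}|\varphi|^2\big)'. \tag{4}$$
Since $k\ge1$, the middle term is nonpositive and the last term has integral zero. Hence
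$$\|\rho\|_{H^1}^2\le\int_0^\infty\big(|\varphi|^2+|\varphi'|^2\big)r^{2k}dr\le2\int_0^\infty\Big(|u|^2\big(|v|^2+|v'|^2\big)+|v|^2\big(|u|^2+|u'|^2\big)\Big)r^{2k}dr .$$

Finally,
$$r^k|u(r)|^2\le r^k\int_r^\infty2|u||u'|\,ds\le\int_0^\infty2|u||u'|\,s^k\,ds\le[u]^2, \tag{5}$$
and likewise for $v$. Thus $\|\rho\|_{H^1}^2\le4[u]^2[v]^2$, and (3) finishes the proof. ∎

**Proof of (1).** For $\omega\in S^{n-1}$ we have $(\alpha\cdot\omega)^2=I$. So $P_\pm(\omega)=\frac12(I\pm\alpha\cdot\omega)$ are complementary orthogonal projections, and
$$(r\,\alpha\cdot\omega-z)^{-1}=\sum_\pm\frac{\pm P_\pm(\omega)}{r\mp z}.$$
Given Schwartz functions $f,g$ on $\mathbb R^n$, put
$$u_{\pm,\omega}(r)=P_\pm(\omega)\hat g(r\omega),\qquad v_{\pm,\omega}(r)=P_\pm(\omega)\hat f(r\omega).$$
Plancherel's theorem in polar coordinates gives
$$(g,R(z)f)=\sum_\pm\pm\int_{S^{n-1}}\int_0^\infty\frac{u_{\pm,\omega}(r)^*\,v_{\pm,\omega}(r)}{r\mp z}\,r^k\,dr\,d\omega. \tag{6}$$
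The projections do not depend on $r$, so
$$\sum_\pm\int_{S^{n-1}}[u_{\pm,\omega}]^2\,d\omega=\|\hat g\|^2+\|\partial_r\hat g\|^2\le\|\hat g\|^2+\|\nabla\hat g\|^2=\|\langle x\rangle g\|^2,$$
and likewise for $f$. Lemma 2 and Cauchy–Schwarz, applied to (6), give
$$|(g,R(z)f)|\le2\pi\,\|\langle x\rangle g\|\,\|\langle x\rangle f\|.$$
This is (1), by density. ∎

**Proof of (2).** That (1) implies smoothness is a general fact due to Kato [9]. We include the argument for completeness.

For $g\in C_c(\mathbb R;L^2)$ put
$$G=\int R(\lambda-i\varepsilon)Wg(\lambda)\,d\lambda,\qquad h(\lambda)=WR(\lambda-i\varepsilon)Wg(\lambda).$$
By Plancherel, convolution with $(\lambda+2i\varepsilon)^{-1}$ has norm at most $2\pi$ on $L^2(\mathbb R;L^2)$. The resolvent identity and (1) therefore give
$$\|G\|^2=\iint\frac{(h(\lambda),g(\mu))-(g(\lambda),h(\mu))}{\lambda-\mu+2i\varepsilon}\,d\lambda\,d\mu\le4\pi\|g\|\|h\|\le8\pi^2\|g\|^2 .$$
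Since $\int(g(\lambda),WR(\lambda+i\varepsilon)f)\,d\lambda=(G,f)$, (2) follows by duality. ∎

**Remark.** The individual steps of Lemma 2 are familiar. Inequality (3) is a form of Carlson's inequality, (4) is the computation behind Hardy's inequality, and (5) is Strauss's radial estimate [12].

What matters is that (4) is applied to the *density* $r^ku^*v$ rather than to the *amplitude* $r^{k/2}u$. For the amplitude, the coefficient in (4) is $(n-1)(n-3)/4$, which has the wrong sign when $n=2$. Indeed $r^{1/2}u\notin H^1$ if $u(0)\ne0$. For the density the coefficient is $(n-1)(n-2)\ge0$, so dimension two needs no separate treatment.

## 3. Two by-products

### 3.1. All weights $s>1/2$

**Proposition 3.** *Let $n\ge2$ and $z\in\mathbb C\setminus\mathbb R$. For $f,g\in L^2_1$,*
$$|(g,R(z)f)|^2\le8\pi^2\,\|g\|\,\big\||x|g\big\|\,\|f\|\,\big\||x|f\big\|. \tag{7}$$
*Consequently, for every $s>1/2$,*
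$$\|\langle x\rangle^{-s}R(z)\langle x\rangle^{-s}\|\le\frac{4\pi}{1-2^{1-2s}}. \tag{8}$$

*Proof.* We repeat the proof of Lemma 2, keeping the norms of $u$ and $u'$ apart. Let $\|\cdot\|_*$ be the norm of $L^2((0,\infty),r^kdr)$, and put
$$q(u)=\|u\|_*\|u'\|_*,\qquad m(u)=\sup_{r>0}r^{k/2}|u(r)|.$$
By (5), $m(u)^2\le2q(u)$. By (4),
$$\|\rho'\|_2\le m(u)\|v'\|_*+m(v)\|u'\|_*.$$
Also $\|\rho\|_2$ is bounded by each of $m(u)\|v\|_*$ and $m(v)\|u\|_*$. Hence
$$\|\rho\|_2\|\rho'\|_2\le m(u)^2q(v)+m(v)^2q(u)\le4q(u)q(v).$$

In (3), replace $1+t^2$ by $\tau+t^2/\tau$ and optimize over $\tau>0$. The Cauchy integral is then at most
$$\pi\big(2\|\rho\|_2\|\rho'\|_2\big)^{1/2}\le\sqrt8\,\pi\,\big(q(u)q(v)\big)^{1/2}.$$
Insert this in (6) and use Hölder's inequality with four equal exponents. This proves (7) for Schwartz functions, and by density on $L^2_1$.

Now let $w=|x|$ or $w=\langle x\rangle$, and let $f_j=\mathbf 1_{\{2^j\le w<2^{j+1}\}}f$. Then $\|f_j\|\,\||x|f_j\|\le\sqrt2\,\|w^{1/2}f_j\|^2$. Applying (7) to each pair $g_j,f_l$ gives, for $f,g\in L^2$,
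$$|(g,R(z)f)|\le4\pi\Big(\sum_j\|w^{1/2}g_j\|\Big)\Big(\sum_l\|w^{1/2}f_l\|\Big). \tag{9}$$
For $w=\langle x\rangle$ only indices $l\ge0$ occur, and
$$\sum_{l\ge0}\|w^{1/2}f_l\|\le\sum_{l\ge0}2^{l(1/2-s)}\|w^sf_l\|\le(1-2^{1-2s})^{-1/2}\|w^sf\|.$$
This proves (8). ∎

With $w=|x|$, (9) is the dyadic endpoint estimate of [6] in the massless case, now for all $n\ge2$ and with constant $4\pi$.

### 3.2. The best constant

Best constants in smoothing estimates such as (2) were found by Simon [11] for the Laplacian and by Suzuki [13] for Dirac operators. Those constants involve only the imaginary part of the resolvent. For the full resolvent, let
$$C_n=\sup_{z\notin\mathbb R}\|WR(z)W\|.$$

**Proposition 4.** *$C_n=2$ for every $n\ge3$, and $2\le C_2\le\sqrt2\,\pi$.*

*Proof.* Let $K$ be the operator on $L^2(\mathbb R)$ with kernel $\langle t\rangle^{-1}\mathbf 1_{\{s<t\}}\langle s\rangle^{-1}$. The substitution $t=\tan\theta$ makes $K$ unitarily equivalent to the Volterra operator $\psi\mapsto\int_{-\pi/2}^\theta\psi$ on $L^2(-\frac\pi2,\frac\pi2)$. On this interval, the lowest Dirichlet–Neumann eigenvalue of $-d^2/d\theta^2$ is $1/4$. Hence $\|K\|=2$.

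*Upper bounds.* Since $2\|f\|\,\||x|f\|\le\|\langle x\rangle f\|^2$, (7) gives $C_n\le\sqrt2\,\pi$.

Let $n\ge3$, and put $U=r^{k/2}u$ and $V=r^{k/2}v$, extended by zero to $r<0$. Identity (4), applied componentwise with $k/2\ge1$ in place of $k$, gives $\|U\|_{H^1}\le[u]$ and $\|V\|_{H^1}\le[v]$. Since $\rho=U^*V$, we have
$$\sqrt{2\pi}\,\hat\rho(t)=\int\hat U(s)^*\hat V(s+t)\,ds.$$
Therefore
$$\sqrt{2\pi}\int_0^\infty|\hat\rho(t)|\,dt\le\iint_{s<t}|\hat U(s)||\hat V(t)|\,ds\,dt\le\|K\|\,\|U\|_{H^1}\|V\|_{H^1}\le2[u][v].$$
So Lemma 2, and with it (1), holds with $2$ in place of $2\pi$.

*Lower bound.* Let $n\ge2$. By anticommutation there is a unit vector $\zeta\in\mathbb C^N$ with $\alpha_1\zeta=\zeta$, and it satisfies $\zeta^*\alpha_j\zeta=0$ for $j\ge2$. Fix $\varepsilon>0$ and take $z=\lambda+i\varepsilon$. Between functions of the form $e^{i\lambda x_1}\psi(x)\zeta$, with $\psi$ scalar, $R(z)$ acts as the scalar Fourier multiplier
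$$\zeta^*(\alpha\cdot p+\lambda\alpha_1-z)^{-1}\zeta=\frac{2\lambda+p_1+i\varepsilon}{2\lambda(p_1-i\varepsilon)+|p|^2+\varepsilon^2}.$$
This is bounded by $1/\varepsilon$ and tends to $(p_1-i\varepsilon)^{-1}$ as $\lambda\to\infty$. Since $W$ commutes with $e^{i\lambda x_1}$, dominated convergence gives
$$\|W(-i\partial_1-i\varepsilon)^{-1}W\|\le C_n.$$
Write $x=(t,x')$. On each line $x'=\text{const}$, this operator has kernel
$$i\,W(t,x')\,e^{-\varepsilon(t-s)}\mathbf 1_{\{s<t\}}\,W(s,x').$$
Test it on products $\psi(t)\chi(x')$, where $\|\chi\|_2=1$ and the support of $\chi$ shrinks to $0$. Then let $\varepsilon\downarrow0$. We obtain $C_n\ge\|K\|=2$. ∎

I do not know whether $C_2=2$.
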